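\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\IF}{\mathbb F_2}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Odd}{\mathcal O}
\newcommand{\M}{\mathcal M_2}

\begin{document}

\title[Hyperspaces of simple closed curves]{The topology of hyperspaces of simple closed curves in dimensions two and three}
\author{Claude}
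\date{Autonomous unpublished manuscript}
\subjclass{57N20; 54B20; 54C55; 57M30; 28A80}
\keywords{Hyperspace, simple closed curve, absorbing space, Hausdorff dimension, wild knot.}

\begin{abstract}
We prove that the hyperspace of simple closed curves in the plane is homeomorphic to $\Sigma^\w$, and so is its subspace of curves of any prescribed Hausdorff dimension $\gamma\in(1,2]$. In contrast, the hyperspace of simple closed curves in $\IR^3$ is neither an ANR nor homogeneous. This solves a problem of Nadler for the plane and answers questions of Krupski and Omiljanowski.
\end{abstract}
\maketitle

\section{Introduction}

Many hyperspaces of Euclidean spaces turn out to be copies of a few model spaces. One of these models is the countable power $\Sigma^\w$ of the linear span $\Sigma$ of the standard Hilbert cube in $\ell_2$. For instance, H.~Gladdines and J.~van Mill \cite{GM} showed that the Peano continua in $\IR^n$, $n\ge3$, form a copy of $\Sigma^\w$.

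In his 1978 book S.~Nadler \cite[Chapter XIX]{Na} asked for the properties and characterizations of the hyperspaces of arcs, of pseudo-arcs and of simple closed curves in $\IR^n$. For the plane, the first two were identified by R.~Cauty \cite{Ca1}, \cite{Ca2}: they are homeomorphic to $\Sigma^\w$ and $\ell_2$, respectively. The third one, which we denote by $\Sc(\IR^n)$, remained unidentified even for $n=2$.

In \cite{KO} P.~Krupski and K.~Omiljanowski proved that $\Sc(\IR^2)$ and the hyperspace of tame knots in $\IR^3$ are locally contractible, and that their subspaces of polygons are ANRs. They asked whether $\Sc(\IR^2)$, $\Sc(\IR^3)$ and the hyperspaces of wild and of tame knots are ANRs, and whether the last three are homogeneous \cite[Questions 5.1 and 5.2]{KO}.

Our first theorem describes the planar hyperspace, together with its subspaces
$$\Sc_{[\alpha,\gamma]}(\IR^2)=\{C\in\Sc(\IR^2):\alpha\le\dim_H(C)\le\gamma\}$$
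determined by the Hausdorff dimension $\dim_H$.

\begin{theorem}\label{plane}
If $1\le\alpha\le\gamma\le2$ and $\gamma>1$, then $\Sc_{[\alpha,\gamma]}(\IR^2)$ is homeomorphic to $\Sigma^\w$.
\end{theorem}

Taking $\alpha=1$ and $\gamma=2$, we get the solution of Nadler's problem for planar simple closed curves.

\begin{corollary}
The hyperspace $\Sc(\IR^2)$ is homeomorphic to $\Sigma^\w$. In particular, it is an absolute retract.
\end{corollary}

The proof adapts the method by which T.~Banakh and N.~Mazurenko \cite{BaMa}, building on Cauty \cite{Ca3}, recognized the hyperspaces determined by dimension functions. A parameter is written into one model family of compacta by means of a null sequence of pieces of prescribed dimension. A separate theorem then carries the model family next to an arbitrary family. In \cite{BaMa} this second step rests on taking unions, which is impossible for simple closed curves. Its place is taken here by Theorem~\ref{real}, which also yields the ANR property. The idea of stretching curves around an annulus before collapsing them, and the use of spikes accumulating at a segment, come from \cite{KO}.

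In dimension three the answer is the opposite one. By a {\em knot} we mean any simple closed curve in $\IR^3$.

\begin{theorem}\label{space}
There are a wild knot $W$ and a neighborhood $\U$ of $W$ in $\Sc(\IR^3)$ with the following property. For every neighborhood $\V\subset\U$ of $W$ there is a map $S^2\to\V$ that is not null-homotopic in $\U$. This map can be chosen so that all its values are tame, and also so that all its values are wild.
\end{theorem}

ANRs are locally contractible, and by \cite[Theorem 2.1]{KO} the space $\Sc(\IR^3)$ is locally contractible at every tame knot. Hence we obtain:

\begin{corollary}
Neither $\Sc(\IR^3)$ nor its subspace of wild knots is an ANR. The space $\Sc(\IR^3)$ is not homogeneous.
\end{corollary}

Theorem~\ref{space} is proved in Sections~\ref{s6} and \ref{s7}. The knot $W$ is a chain stitch in the spirit of Milnor's wild link \cite{Mi}. The invariant we use is a mod~$2$ relative of the $\eta$-function of Kojima and Yamasaki \cite{KY} and of Cochran's invariants \cite{Co}. Stability of the latter under uniform approximation was proved by Melikhov and Repov\v s \cite{MR}; we need stability under approximation in the Hausdorff metric.

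We do not settle the case $n\ge4$, the questions of \cite{KO} on tame knots, or the homogeneity of the hyperspace of wild knots.

\section{Absorbing spaces}\label{s2}

In this section we collect the two criteria on which Theorem~\ref{plane} depends.

Maps are continuous. Spaces are separable and metrizable, except for simplicial complexes, which carry the weak topology. We write $C(X)$ for the hyperspace of subcontinua of $X$ with the Hausdorff metric $d_H$, and $O_r(A)$ for the open $r$-neighborhood of a set $A$. We put
$$\IT=\IR/\IZ,\qquad Q=[0,1]^\IN,\qquad c_0=\{q\in Q:\lim_k q_k=0\}.$$
The class of absolute $F_{\sigma\delta}$-spaces is denoted by $\M$. Each space in $\M$ admits a closed embedding into $c_0$, see \cite{DMM}.

Approximation of maps into a space is measured by its open covers. A closed set $Z\subset X$ is a {\em $Z$-set} if all maps $Q\to X$ can be approximated by maps into $X\setminus Z$. A {\em $Z$-embedding} is an embedding onto a $Z$-set.

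\begin{theorem}[Bestvina--Mogilski]\label{BM}
An absolute retract $X\in\M$ is homeomorphic to $\Sigma^\w$ provided that
\begin{enumerate}
\item $X$ is a countable union of $Z$-sets;
\item for every open $U\subset X$, each map from a space in $\M$ to $U$ can be approximated by $Z$-embeddings into $U$.
\end{enumerate}
\end{theorem}

This form of the theorem is obtained as follows. Condition (2), applied to $Q\times\IN$, gives the strong discrete approximation property. Hence all $Z$-sets in $X$ are strong $Z$-sets \cite[1.3.2 and 1.4.3]{BRZ}. By (2) and \cite[Proposition 2.2]{BeMo}, the space $X$ is then strongly $\M$-universal. So $X$ is an $\M$-absorbing absolute retract, as is $\Sigma^\w$, and any two such spaces are homeomorphic \cite[Theorem 3.1]{BeMo}.

The second criterion can be found in \cite[Chapter IV]{Hu}.

\begin{theorem}[Lefschetz--Dugundji]\label{LD}
A space $X$ is an ANR if and only if each open cover $\U$ of $X$ has an open refinement $\V$ with the following property. Let $P$ be a simplicial complex and $L$ a subcomplex containing all vertices. If a map $f:L\to X$ sends $\sigma\cap L$ into a member of $\V$ for each simplex $\sigma$, then $f$ extends to a map $P\to X$ sending each simplex into a member of $\U$.
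\end{theorem}

We shall often use that a real function $\e$ on a metric space which is locally bounded below by positive constants has a positive $\frac1{10}$-Lipschitz minorant, namely $x\mapsto\inf_y\big(\e(y)+d(x,y)/10\big)$.

\section{Model curves}\label{s3}

In this section we write the points of $Q$ into planar continua. Fix $\gamma\in(1,2]$ and numbers $1<\gamma_1<\gamma_2<\cdots$ converging to $\gamma$. For $q\in Q$ put
$$d_k(q)=\gamma_k+\tfrac12q_k(\gamma_{k+1}-\gamma_k).$$
For $1<d<2$ consider the normalized Weierstrass function
$$w_d(\theta)=\frac12+\frac{1-2^{d-2}}2\sum_{j\ge0}2^{(d-2)j}\cos(2\pi2^j\theta)\in[0,1].$$
By a theorem of Shen \cite{Sh}, its graph has Hausdorff dimension $d$. The same holds over every non-degenerate interval, because for each $m$ the function $w_d(\theta)-2^{(d-2)m}w_d(2^m\theta)$ is a trigonometric polynomial.

For $j\ge1$ let $I_j=[2^{-j-2},2^{-j-1}]$, and put $\psi(\theta)=|\sin(2^{j+2}\pi\theta)|$ for $\theta\in I_j$. Define $\varphi_q:(0,1)\to[-1,1]$ by
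$$\varphi_q(\theta)=\begin{cases}
-1+2q_k\psi(\theta)&\mbox{if $\theta\in I_{2k-1}$;}\\
-1+\frac1k\psi(\theta)w_{d_k(q)}(\theta)&\mbox{if $\theta\in I_{2k}$;}\\
-1&\mbox{if $\frac14\le\theta\le\frac12$;}\\
8\theta-5&\mbox{if $\frac12\le\theta\le\frac34$;}\\
1&\mbox{if $\frac34\le\theta<1$.}
\end{cases}$$
This function is jointly continuous in $(q,\theta)$. Identify $(0,1)$ with $\IT\setminus\{0\}$, and let $J(q)\subset\IT\times\IR$ be the union of the graph of $\varphi_q$ and the segment $\{0\}\times[-1,1]$. For $M\in\IN$ let $J_M(q)$ be the preimage of $J(q)$ under the covering $(\theta,r)\mapsto(M\theta,r)$.

\begin{definition}
A {\em smooth copy} of a compact subset $X$ of a surface is its image under a diffeomorphism of a neighborhood of $X$ onto an open subset of $\IR^2$. A {\em $q$-curve} is a smooth copy of $J_M(q)$ for some $M$. The corresponding image of $\{0\}\times[-1,1]$ is called a {\em spine} of this $q$-curve.
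\end{definition}

Smooth copies of $q$-curves are again $q$-curves. We denote by $\mathbf 0$ and $\mathbf 1$ the constant sequences in $Q$.

\begin{lemma}\label{model}
Let $X$ be a $q$-curve with a spine $Y$.
\begin{enumerate}
\item $X$ is a nowhere dense continuum, and it is a simple closed curve if and only if $q\in c_0$.
\item $\dim_H(X)=\gamma$, and the set $X$ determines $q$.
\item If $q=\mathbf 1$, then every finite cover of $X$ by subcontinua has a member containing $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X=J_M(q)$.

1. Clearly $X$ is a nowhere dense continuum. If $q\in c_0$, then $\varphi_q$ extends continuously to $[0,1]$, and $X$ is a cyclic chain of $M$ arcs and $M$ segments. If $q\notin c_0$, then $X$ is not locally connected at the points $(0,r)$ with $-1<r<-1+2\limsup q_k$, since $\varphi_q=-1$ at the ends of all the intervals $I_j$.

2. The number $\inf_{r>0}\dim_H(X\cap O_r(x))$ is invariant under diffeomorphisms. It equals $d_k(q)$ at the points corresponding to $I_{2k}$, and it equals $1$ or $\gamma$ at all other points of $X$. So its values in $(1,\gamma)$ are exactly the numbers $d_k(q)\in[\gamma_k,\gamma_{k+1})$, and these determine $q$. By countable stability, $\dim_H(X)=\sup_kd_k(q)=\gamma$.

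3. Choose points $(\theta_i,r_i)\in X$ with $\theta_i\downarrow0$. Some member $T$ of the cover contains infinitely many of them. The projection of $T$ to $\IT$ is connected, so it contains an interval $(0,\theta]$ with $\theta<1/M$. Over this interval $X$ is a graph, which therefore lies in $T$. For $q=\mathbf 1$ the closure of this graph contains $Y$.
\end{proof}

For $t\in(0,1]$ let $\varphi_{q,t}:\IT\to[-1,1]$ be the convolution of $\varphi_q$ with a standard mollifier supported in $[-t/10,t/10]$. This smooth function depends continuously on $(q,t)$ and takes all values in $[-1,1]$. Moreover,
\begin{equation}\label{conv}
\mbox{the graph of $\varphi_{q',t}$ tends to $J(q)$ as $(q',t)\to(q,0)$.}
\end{equation}
Indeed, the functions converge uniformly on compact subsets of $(0,1)$. Over an arc $[-2^{-j},2^{-j}]$, $j\ge2$, both sets are connected and lie between the heights $-1$ and $1$. Their heights tend to $1$ at the left end and to $-1$ at the right end. So these parts are within $2^{1-j}+o(1)$ of each other.

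\section{Approximating families of curves by model curves}\label{s4}

The aim of this section is Theorem~\ref{real}, which places model curves next to a given family with a control independent of the dimension of the family. We begin with the step that will be repeated on each simplex.

\begin{lemma}\label{contract}
Let $D\subset\IR^2$ be an open disc or annulus, $\K\subset C(D)$ a compact family of non-degenerate nowhere dense continua, $F\subset D$ a finite set, and $\eta>0$. There is a map $H:\K\times Q\times[0,1]\to C(D)$ such that
\begin{enumerate}
\item $H(X,q,0)=X$;
\item $H(X,q,1)$ does not depend on $X$ and is a $q$-curve with a spine containing $F$;
\item for $t<1$ we have $H(X,q,t)=h(X)$, where $h=h_{q,t}$ is a smooth embedding of a neighborhood of $\bigcup\K$;
\item $Y\subset O_\eta(h_{q,t}(Y))$ for all $q$, all $t<1$ and every continuum $Y\subset X\in\K$ with $\diam Y\ge\eta$.
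\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ is a disc, remove from it a point lying outside the compact set $F\cup\bigcup\K$. Now identify $D$ smoothly with $\IT\times\IR$ in such a way that $\bigcup\K\subset\IT\times(-1,1)$ and $F\subset\{0\}\times(-1,1)$. Unless stated otherwise, distances in this proof refer to the maximum metric of $\IT\times\IR$.

Choose $\beta\in(0,\frac1{10})$ so small that the members of $\K$ have diameter $\ge3\beta$ and lie in $\IT\times[-1+\beta,1-\beta]$, and that subsets of $\IT\times[-1,1]$ of diameter $\le3\beta$ have Euclidean diameter $<\eta$. The homotopy will consist of three steps, each parametrized by $\tau\in[0,1]$, and will stay in $\IT\times[-1,1]$. Fix a continuum $Y\subset X\in\K$ with $\diam Y\ge3\beta$ and a point $x\in Y$. To get (4), it suffices to keep the image of $Y$ within distance $2\beta$ of $x$.
\smallskip

1. Apply $u_\tau(\theta,r)=(\theta,r+\tau\beta\sin2\pi n\theta)$, which moves points by at most $\beta$. If $n$ is large, no member of $u_1(\K)$ contains a horizontal arc of length $\beta$. Otherwise, for infinitely many $n$ some member of $\K$ would contain the graph of a function $r_n-\beta\sin2\pi n\theta$ over an arc of length $\beta$, and a limit of these members would contain a rectangle. Fix such an $n$. By compactness, there is $N\in\IN$ such that $r$ varies by at least $1/N$ on each continuum of diameter $\beta$ contained in a member of $u_1(\K)$.

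Since $\diam u_1(Y)\ge\beta$, there is a continuum $Z\subset u_1(Y)$ of diameter $\beta$ containing the point $u_1(x)=(\theta_0,r_0)$.
\smallskip

2. Apply $s_\tau(\theta,r)=(\theta+\tau\sin2\pi Nr,r)$. The function $\sin2\pi Nr$ takes on $Z$ all values in $[-1,1]$. So $Z$ contains a point fixed by all $s_\tau$, and this point is within $2\beta$ of $x$. Also, the real-valued lift of $\theta+\sin2\pi Nr$ varies on $Z$ by at least $2-2\beta>1$. Hence $s_1(Z)$ projects onto $\IT$. Taking $Y=X$, we see that $s_1u_1(X)$ projects onto $\IT$ for every $X\in\K$.
\smallskip

3. Fix an integer $M\ge1/\beta$, and for $\tau<1$ apply the diffeomorphism
$$v_{q,\tau}(\theta,r)=\big(\theta,\ (1-\tau)r+\tau\varphi_{q,1-\tau}(M\theta)\big).$$
There is $\theta$ within $1/M$ of $\theta_0$ such that $\varphi_{q,1-\tau}(M\theta)=r_0$. The set $s_1(Z)$ contains a point $(\theta,r)$, and $|r-r_0|\le\beta$. The image of this point is within $\beta$ of $(\theta_0,r_0)$, hence within $2\beta$ of $x$.

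Finally, since $s_1u_1(X)$ projects onto $\IT$, its image under $v_{q,\tau}$ is within Hausdorff distance $2(1-\tau)$ of the graph of $\theta\mapsto\varphi_{q,1-\tau}(M\theta)$. By (\ref{conv}), the homotopy extends continuously to $\tau=1$ with the value $J_M(q)$. This gives (2).
\end{proof}

Given a positive function $\delta$ on a subspace $\W\subset\Sc(\IR^2)$, we call a set $\Y\subset\W$ {\em $\delta$-small} if $d_H(C,C')<\delta(C)$ for all $C,C'\in\Y$.

\begin{theorem}\label{real}
For every subspace $\W\subset\Sc(\IR^2)$ and every map $\e:\W\to(0,\infty)$ there is a map $\delta:\W\to(0,\infty)$, $\delta\le\e$, with the following property.

Let $P$ be a simplicial complex with vertex set $P^0$, and $L$ a possibly empty subcomplex. Let $f:L\cup P^0\to\W$ be a map such that $\Y_\sigma=f(\sigma\cap(L\cup P^0))$ is $\delta$-small for each simplex $\sigma$. Then there is a map $G:P\times Q\to C(\IR^2)$ such that $G(y,q)=f(y)$ for $y\in L$, and for any simplex $\sigma$ and $(y,q)\in\sigma\times Q$ the set $X=G(y,q)$ contains a continuum $Y$ for which
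\begin{enumerate}
\item either $X$ is a $q$-curve with spine $Y$, or $X=Y$ is a smooth copy of a member of $f(L)$;
\item $d_H(X,C)<\e(C)$ and $d_H(Y,C)<\e(C)$ for all $C\in\Y_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to prove (2) with $2\e$ in place of $\e$, and we may assume that $\e$ is $\frac1{10}$-Lipschitz. By the Schoenflies theorem, each simple closed curve has arbitrarily small neighborhoods that are open annuli. Such an annulus also serves all sufficiently close curves. So there is a positive $\frac1{10}$-Lipschitz function $\delta$ such that for each $C\in\W$ we have $10\delta(C)\le\min\{\e(C),\diam C\}$ and
\begin{equation}\label{ann}
O_{3\delta(C)}(C)\subset A\subset O_{\e(C)}(C)\quad\mbox{for some open annulus $A$.}
\end{equation}

Given $P$, $L$ and $f$, let $\delta_\sigma$ and $\e_\sigma$ be the maxima of $\delta$ and $\e$ on the compact set $\Y_\sigma$. For all $C\in\Y_\sigma$ we have $\delta_\sigma\le1.1\,\delta(C)$ and $\e_\sigma\le1.01\,\e(C)$.

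First we assign a domain to each simplex. The open set $N_\sigma=O_{2\delta_\sigma}(\bigcup\Y_\sigma)$ is connected. Let $D_\sigma$ be the union of $N_\sigma$ and of those components of $\IR^2\setminus N_\sigma$ that lie in $O_{\e_\sigma}(N_\sigma)$. These sets have three properties.
\smallskip

a) {\em $D_\sigma$ is an open disc or annulus.} Apply (\ref{ann}) to a curve $C\in\Y_\sigma$ with $\delta(C)=\delta_\sigma$. We get $N_\sigma\subset A\subset O_{\e_\sigma}(N_\sigma)$. At most two components of $\IR^2\setminus N_\sigma$ meet $\IR^2\setminus A$, and all the others belong to $D_\sigma$. So $\IR^2\setminus D_\sigma$ is the union of the unbounded component and at most one other. Thus $D_\sigma$ is open. It is connected because each added component meets the closure of $N_\sigma$.
\smallskip

b) {\em $D_\tau\subset D_\sigma$ for each face $\tau$ of $\sigma$.} Indeed, $N_\tau\subset N_\sigma$ and $\e_\tau\le\e_\sigma$. If $x\in D_\tau\setminus N_\sigma$, then the component of $x$ in $\IR^2\setminus N_\sigma$ lies in its component in $\IR^2\setminus N_\tau$, and hence in $O_{\e_\sigma}(N_\sigma)$.
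\smallskip

c) {\em $D_\sigma\subset O_{\e_\sigma+3\delta_\sigma}(C)\subset O_{1.4\,\e(C)}(C)$ for all $C\in\Y_\sigma$.} This is immediate from the definitions.
\smallskip

Now we define $G$ on $\sigma\times Q$ by induction on $m=\dim\sigma$. We require that each value $X$ lies in $D_\sigma$ and contains a continuum $Y$ satisfying (1) and
\begin{equation}\label{cover}
C'\subset O_{(1-2^{-m-1})\delta_\sigma}(Y)\quad\mbox{for some $C'\in\Y_\sigma$.}
\end{equation}
For $\sigma\subset L$ put $G(y,q)=f(y)$ and $Y=f(y)$. Otherwise let $\eta=2^{-m-1}\delta_\sigma$, and choose $C'\in\Y_\sigma$ and a finite set $F\subset C'$ with $C'\subset O_\eta(F)$.

If $\sigma$ is a vertex, apply Lemma~\ref{contract} to $D_\sigma$ and $\K=\{f(\sigma)\}$, and put $G(\sigma,q)=H(f(\sigma),q,1)$. If $m\ge1$, apply it to $D_\sigma$ and $\K=G(\partial\sigma\times Q)$, which is allowed by (b). With $b$ the barycenter of $\sigma$, put
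$$G((1-t)y+tb,\,q)=H(G(y,q),q,t),\qquad y\in\partial\sigma,\ t\in[0,1].$$
By Lemma~\ref{contract}(1,2), this is a well-defined continuous extension. At the barycenter we take the spine containing $F$ for $Y$. For $t<1$ we take $h_{q,t}(Y)$, where $Y$ is the continuum already chosen in $G(y,q)$. By (\ref{cover}) for a face of $\sigma$, we have $\diam Y\ge\diam C''-2\delta_\sigma\ge\delta_\sigma\ge\eta$ for some $C''\in\Y_\sigma$. So Lemma~\ref{contract}(4) applies, and (\ref{cover}) follows from $(1-2^{-m})+2^{-m-1}=1-2^{-m-1}$.

This completes the induction. For any $C\in\Y_\sigma$, condition (\ref{cover}) gives $C\subset O_{2\delta_\sigma}(Y)$, while (c) gives $Y\subset X\subset O_{1.4\,\e(C)}(C)$. Hence both distances in (2) are less than $2\e(C)$.
\end{proof}

\section{The strong $\M$-universality of hyperspaces of planar curves}\label{s5}

In this section we prove Theorem~\ref{plane}. Put $\HH=\Sc_{[\alpha,\gamma]}(\IR^2)$. This space contains all smooth copies of its members, and by Lemma~\ref{model} it contains all $q$-curves with $q\in c_0$.

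\begin{lemma}\label{AR}
The space $\HH$ is an absolute retract of class $\M$.
\end{lemma}

\begin{proof}
The set $\Sc(\IR^2)$ is of type $F_{\sigma\delta}$ in $C(\IR^2)$, see \cite[\S1]{KO}. For each $s\ge0$ the condition $\dim_H\le s$ defines a $G_\delta$-set, see \cite[\S1]{BaMa}. The condition $\dim_H\ge\alpha$ then defines a countable intersection of $F_\sigma$-sets. So $\HH\in\M$.

Given an open cover $\U$ of $\HH$, choose a positive continuous $\e$ such that the $\e(C)$-ball about each $C\in\HH$ lies in a member of $\U$. Take $\delta$ from Theorem~\ref{real}, and let $\V$ be a refinement of $\U$ by $\delta$-small open sets. For $f$ as in Theorem~\ref{LD}, the map $G(\cdot,\mathbf 0)$ is the required extension. So $\HH$ is an ANR.

Lemma~\ref{contract}, with a large disc $D$ and $q=\mathbf 0$, contracts each compact subset of $\HH$ to a point within $\HH$. An ANR with trivial homotopy groups is an absolute retract.
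\end{proof}

The next lemma will be used to make our embeddings closed. Its proof uses the following consequence of the Baire theorem:
\begin{itemize}
\item[$(*)$] a compact set $X\subset\IR^2$ that contains a non-degenerate vertical segment over each point of a non-degenerate interval has interior points.
\end{itemize}
Indeed, this interval is covered by the closed sets $\{x:\{x\}\times[r,r']\subset X\}$ with rational $r<r'$.

\begin{lemma}\label{proper}
Let $\W$ be an open subset of $\HH$ and $\U$ an open cover of $\W$. There are a countable locally finite complex $P$ and maps $p:\W\to P$ and $\Phi:P\times Q\to C(\IR^2)$ such that
\begin{enumerate}
\item each $\Phi(y,q)$ is a $q$-curve, with a spine of diameter $>\frac12\diam\Phi(y,q)$;
\item if $C\in\W$ and $q\in c_0$, then $C$ and $\Phi(p(C),q)$ lie in one member of $\U$;
\item if $q_i\in c_0$ and $\Phi(y_i,q_i)$ converges to a point of $\W$, then $(y_i)$ has a convergent subsequence.
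\end{enumerate}
\end{lemma}

\begin{proof}
Choose a positive $\frac1{10}$-Lipschitz function $\e$ on $\W$ such that $\e(C)\le\frac1{100}\diam C$ and the $3\e(C)$-ball about $C$ in $\HH$ lies in a member of $\U$. Take $\delta$ from Theorem~\ref{real}. Choose a countable star-finite cover $\{V_v\}$ of $\W$ by non-empty open sets such that the union of any two intersecting members is $\delta$-small. Let $P$ be its nerve and $p$ a canonical map. Pick $f(v)\in V_v$, and let $G$ be given by Theorem~\ref{real} with $L=\emptyset$.

Extend $v\mapsto\e(f(v))$ affinely to a function $a$ on $P$. If $v$ is a vertex of a simplex containing $y$, then $0.9\,\e(f(v))\le a(y)\le1.1\,\e(f(v))$. Put
$$T_{a,\nu}(x_1,x_2)=(x_1,x_2+a\sin\nu x_1),\qquad\Phi(y,q)=T_{a(y),\nu(y)}(G(y,q)),$$
where the map $\nu:P\to(0,\infty)$ will be chosen below. For any choice of $\nu$, both $\Phi(y,q)$ and one of its spines are within $2.1\,\e(f(v))$ of $f(v)$. This gives (1) and (2).

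Enumerate the simplices of $P$ as $\sigma_1,\sigma_2,\dots$. By the {\em height} of a planar compactum we mean the diameter of its projection to the second axis. We claim that for each $j$ there is $\nu_j$ with the following property. If $(y,q)\in\sigma_j\times Q$, $\nu\ge\nu_j$, and $I$ is an interval of length $1/j$ in the projection of $G(y,q)$ to the first axis, then $T_{a(y),\nu}(G(y,q))$ contains a continuum of height $\ge a(y)$ lying over $I$.

Each subinterval of $I$ of length $2\pi/\nu$ is the projection of a subcontinuum of $G(y,q)$. If such a subcontinuum has height $\le a(y)$, then its image has height $\ge2a(y)-a(y)$, as required. So, if the claim fails, there are $y_i\in\sigma_j$, $q_i$, $I_i$ and arbitrarily large $\nu$ for which all these subcontinua have height $>a(y_i)$. In the limit, some $G(y,q)$ contains a vertical segment of length $a(y)$ over each point of an interval of length $1/j$. This contradicts $(*)$ and Lemma~\ref{model}(1), and proves the claim.

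By local finiteness we can choose a continuous $\nu$ with $\nu\ge\nu_j$ on $\sigma_j$ for all $j$. Suppose that (3) fails, and let $C\in\W$ be the limit. Then $y_i\in\sigma_{j_i}$ with $j_i\to\infty$. For a vertex $v_i$ of $\sigma_{j_i}$, the Lipschitz condition gives $\e(C)\le1.21\,\e(f(v_i))+o(1)$. Hence $a(y_i)\ge a_0$ for some $a_0>0$ and all large $i$. The maps $T_{a,\nu}$ preserve the first coordinate. So the claim shows that $C$ contains a vertical segment of length $a_0$ over each interior point of its projection to the first axis. This projection is a non-degenerate interval, and we again contradict $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
In view of Lemma~\ref{AR}, it remains to check conditions (1) and (2) of Theorem~\ref{BM}.
\smallskip

1. Let $\mathcal Z_n$ be the set of continua $X\subset\IR^2$ that are unions of $n$ subcontinua of diameter $\le\frac12\diam X$. These sets are closed in $C(\IR^2)$ and cover $\HH$. Given a map $u:Q\to\HH$ and an open cover $\U$ of $\HH$, apply Lemma~\ref{proper} with $\W=\HH$. By Lemmas~\ref{proper}(1) and \ref{model}(3), the compact set $\Phi(pu(Q)\times\{\mathbf 1\})$ misses $\mathcal Z_n$. The same is then true with $\mathbf 1$ replaced by any sufficiently close $q\in c_0$. For such $q$, the map $\Phi(pu(\cdot),q)$ is $\U$-close to $u$ and takes values in $\HH\setminus\mathcal Z_n$. So each $\mathcal Z_n\cap\HH$ is a $Z$-set.
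\smallskip

2. Let $\W\subset\HH$ be open, $\U$ an open cover of $\W$, and $u:E\to\W$ a map with $E\in\M$. Choose a closed embedding $\iota:E\to c_0$. By inserting a new first coordinate, we may assume that $\iota(e)_1=1$ for all $e$. With $p$ and $\Phi$ from Lemma~\ref{proper}, put
$$g(e)=\Phi(pu(e),\iota(e)).$$
The map $g:E\to\W$ is $\U$-close to $u$, and it is injective by Lemma~\ref{model}(2).

Suppose that $g(e_i)\to C\in\W$. By Lemma~\ref{proper}(3), along a subsequence we have $pu(e_i)\to y\in P$ and $\iota(e_i)\to q\in Q$. Then the simple closed curve $C=\Phi(y,q)$ is a $q$-curve, so $q\in c_0$. Since $\iota$ is a closed embedding, this subsequence of $(e_i)$ converges in $E$. Thus $g$ is a closed embedding.

Finally, $g(E)$ contains no $\mathbf 0$-curve. By Lemma~\ref{proper}, the identity of $\W$ can be approximated by maps whose values are $\mathbf 0$-curves. Hence $g(E)$ is a $Z$-set in $\W$.
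\end{proof}

\section{Linking in cyclic covers of knot complements}\label{s6}

In this section we construct the knot $W$ of Theorem~\ref{space} and an invariant that distinguishes knots arbitrarily close to it. Homology has coefficients in the two-element field $\IF$, and $n$ is a power of $2$.

Let $A,B\subset\IR^3$ be disjoint smooth circles. Call a knot $C$ {\em admissible} if it misses $A\cup B$ and $\lk(A,C)=\lk(B,C)=0$. By Alexander duality, the complement $X=S^3\setminus C$ has the integral homology of a circle, even if $C$ is wild. Let $X_n$ and $X_\infty$ be its $n$-fold and infinite cyclic covers, and let $t$ generate the deck group. For admissible $C$, each of $A$ and $B$ has $n$ disjoint lifts to $X_n$.

\begin{lemma}\label{wang}
If $C$ is admissible, then $H_2(X_n)=0$ and each lift of $B$ is null-homologous in $X_n$.
\end{lemma}

\begin{proof}
Consider the exact sequence
$$H_{i+1}(X)\to H_i(X_\infty)\xrightarrow{\,t-1\,}H_i(X_\infty)\to H_i(X)\to H_{i-1}(X_\infty).$$
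We have $H_2(X)=0$, and the map $H_1(X)\to H_0(X_\infty)$ is a surjection $\IF\to\IF$, hence injective. So $t-1$ is surjective on $H_2(X_\infty)$ and bijective on $H_1(X_\infty)$. The same holds for $t^n-1=(t-1)^n$. The analogous sequence for the covering $X_\infty\to X_n$ now shows that $H_2(X_n)=0$ and that $H_1(X_\infty)\to H_1(X_n)$ is zero. It remains to note that $B$ lifts to $X_\infty$.
\end{proof}

\begin{definition}
An admissible knot $C$ is {\em $n$-linked} if the lifts of $B$ are not null-homologous in $X_n\setminus\tilde A$, where $\tilde A$ is the full preimage of $A$.
\end{definition}

By Lemma~\ref{wang}, a lift of $B$ bounds a chain in $X_n$, and the boundary map $H_2(X_n,X_n\setminus\tilde A)\to H_1(X_n\setminus\tilde A)$ is injective. So $C$ is $n$-linked if and only if this chain has odd intersection number with some lift of $A$. Any chain bounded by a lift of $B$ can be used for this test.

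\begin{lemma}\label{stable}
Let $C$ be admissible and $U$ a neighborhood of $C$ in $\IR^3$. There is a neighborhood $N$ of $C$ such that each knot $C'\subset N$ is admissible and is homotopic in $U$ to a map into $C$ of some degree $d$, in such a way that for odd $d$ the knot $C'$ is $n$-linked if and only if $C$ is.
\end{lemma}

\begin{proof}
Fix a test chain for $C$. Let $N_0\subset U$ be a compact neighborhood of $C$ missing $A\cup B$ and the projection of this chain. Since $C$ is an ANR, some smaller neighborhood $N$ can be deformed into $C$ within $N_0$. For $C'\subset N$ this deformation defines $d$, and $\lk(\cdot,C')=d\cdot\lk(\cdot,C)$ on loops outside $N_0$. In particular, $C'$ is admissible. An odd $d$ is invertible modulo $n$, so the $n$-fold cyclic covers for $C$ and $C'$ are isomorphic over $S^3\setminus N_0$. Then our chain is also a test chain for $C'$, with the same intersection numbers.
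\end{proof}

\begin{lemma}\label{stitch}
There are circles $A,B$ and an admissible knot $W$ with the following property. For every open neighborhood $V$ of $W$ in $\IR^3\setminus(A\cup B)$ there are $n$ and a smooth homotopy of immersions $k_s:\IT\to V$, $s\in[0,1]$, such that
\begin{enumerate}
\item $k_0$ is homotopic in $V$ to a homeomorphism $\IT\to W$;
\item $k_0$ and $k_1$ are embeddings, and $k_1(\IT)$ is $n$-linked while $k_0(\IT)$ is not;
\item for two arcs $I,I'\subset\IT$ of length $\frac1{100}$, at distance $>\frac1{10}$ from each other, the map $k_s$ does not depend on $s$ outside $I$ and is injective on $\IT\setminus I$ and on $\IT\setminus I'$;
\item for some closed ball $D$ we have $k_s^{-1}(D)=I\cup I'$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\cup A\cup B$ be a smooth trivial link, with $K$ oriented. We divide the proof into four steps.
\smallskip

1. {\em Equivariant linking numbers.} The $n$-fold cyclic cover of $S^3$ branched over $K$ is again $S^3$. Fix lifts $A_0$ and $B_0$ of $A$ and $B$, and put
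$$R=\IF[t]/(t^n-1)=\IF[t]/((t-1)^n).$$
For a based loop $g$ in $S^3\setminus(K\cup A\cup B)$ with $\lk(g,K)=0$, let $\tilde g$ be its based lift and put
$$\lambda_A(g)=\sum_{i\bmod n}\lk(\tilde g,t^iA_0)\,t^i\in R.$$
Define $\lambda_B$ in the same way. Each of these maps $\lambda$ is a homomorphism on the group of such loops, and $\lambda(hgh^{-1})=t^{\lk(h,K)}\lambda(g)$ for any loop $h$. A change of the base point multiplies $\lambda$ by a power of $t$.
\smallskip

2. {\em Nested balls.} By a {\em cord} we mean a smooth arc missing $A\cup B$ that meets $K$ exactly in its two ends, and is not tangent to $K$ there. A thin regular neighborhood of a cord is a ball meeting $K$ in two arcs, its {\em strands}. Running from a point of the cord to its two ends, we obtain positive meridians $x,y$ of the strands. The ball contains a disc that contains the cord and meets $K$ at its two ends only, with opposite signs. The boundary $c$ of this disc represents $xy^{-1}$, up to conjugation and inversion.

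We construct such balls $D_1\supset D_2\supset\cdots$, with circles $c_k\subset D_k$, so that $D_{k+1}$ lies in the interior of $D_k$, both strands of $D_{k+1}$ lie in the first strand of $D_k$, and for every $n$
\begin{equation}\label{power}
\lambda_A(c_k)\mbox{ and }\lambda_B(c_k)\mbox{ are unit multiples of }(t-1)^k.
\end{equation}

Let $a,b$ be meridians of $A,B$. The first cord leaves $K$, follows the loop $ab$, and returns to $K$ near its starting point. By general position it can be taken embedded. Its meridians are $x$ and $(ab)x(ab)^{-1}$, so $c_1$ represents $x(ab)x^{-1}(ab)^{-1}$. Both $\lambda_A(ab)$ and $\lambda_B(ab)$ are powers of $t$, which gives (\ref{power}) for $k=1$.

Suppose that $D_k$ is constructed, with meridians $x,y$, and put $c=xy^{-1}$. The next cord lies in the interior of $D_k$. It leaves the first strand, follows the loop $y$, and returns to the first strand near its starting point. Its meridians are $x$ and $yxy^{-1}$. So $c_{k+1}$ represents $xyx^{-1}y^{-1}=xc^{-1}x^{-1}c$, on which $\lambda$ takes the value $(1-t)\lambda(c)$. This proves (\ref{power}).
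\smallskip

3. {\em A crossing change.} The knot $K$ is not $n$-linked, because $B$ bounds a disc missing $K\cup A$. Let $K^k$ be obtained from $K$ by a full twist of the two strands of $D_k$ along the disc bounded by $c=c_k$. We claim that $K^k$ is $n$-linked if $n>2k$.

The link $K^k\cup A\cup B$ is the result of a $\pm1$-surgery on $c$ in the complement of $K\cup A\cup B$. Since $\lk(c,K)=0$, the cover $X_n$ for $K^k$ arises from the one for $K$ by surgery on the $n$ lifts of $c$. Remove from the branched cover $S^3$ the preimages of $K$, $A$ and $c$. The first homology of the rest is
$$\IF\,\mu_K\oplus R\,\mu_A\oplus R\,\mu_c,$$
where the generators are meridians and the coordinates are linking numbers.

The class of $B_0$ is $v\mu_c$. By the symmetry of linking numbers, $v$ is obtained from $\lambda_B(c)$ by the substitution $t\mapsto t^{-1}$, up to a power of $t$. A lift of the preferred longitude of $c$ has the class $u\mu_A+z\mu_c$, where $u$ is a unit multiple of $\lambda_A(c)$. The sum of the coefficients of $z$ is the linking number of this longitude with $c$, which is $0$. So $1+z$ is a unit of $R$.

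The surgery factors out the submodule generated by $u\mu_A+(1+z)\mu_c$. This submodule contains $v\mu_c$ if and only if $uv=0$. By (\ref{power}), $uv$ is a unit multiple of $(t-1)^{2k}$, which is non-zero for $n>2k$. The claim follows.

After an isotopy inside $D_k$, we may assume that the second strand of $K^k$ is that of $K$, while the first one winds once around it. Straightening the first strand gives a homotopy of immersions between $K$ and $K^k$. It moves only this strand, through embedded arcs in $D_k$.
\smallskip

4. {\em The limit knot.} Put $g_1=\mathrm{id}$. Choose inductively diffeomorphisms $g_{k+1}$ of $\IR^3$ that agree with $g_k$ outside $D_k$ and satisfy $\diam g_{k+1}(D_{k+1})<2^{-k}$. They converge uniformly to a map $g$ whose only possible non-degenerate fiber is $\bigcap_kD_k$. This fiber meets $K$ in the intersection of the decreasing sequence of first strands, which is an arc or a point. Hence $W=g(K)$ is a simple closed curve, and $g|K:K\to W$ is homotopic to a homeomorphism. The knot $W$ is admissible, because $g$ differs from the identity only inside the ball $D_1$.

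Given $V$, take $k$ so large that $D=g_k(D_k)\subset V$ and $g_k|K$ is homotopic to $g|K$ in $V$. Take $n>2k$. Apply $g_k$, which fixes $A\cup B$, to the homotopy from Step 3. Finally, parametrize $K$ so that the two strands correspond to arcs $I,I'$ as in (3).
\end{proof}

\section{Essential spheres of knots}\label{s7}

In this section we prove Theorem~\ref{space}. Let $A,B,W$ be given by Lemma~\ref{stitch}. Choose an open neighborhood $U\subset\IR^3\setminus(A\cup B)$ of $W$ with a retraction $\rho:U\to W$ that is homotopic to the inclusion in $\IR^3\setminus(A\cup B)$. Let $\U$ be the open set of all knots contained in $U$. All of them are admissible.

Let $\w\in H^1(U;\IF)$ be the pull-back under $\rho$ of the generator of $H^1(W;\IF)$, and put
$$\Odd=\{C\in\U:\w|C\ne0\}.$$
If $C'$ is homotopic in $U$ to a map into $C$ of degree $d$, then $C'\in\Odd$ if and only if $C\in\Odd$ and $d$ is odd. So Lemma~\ref{stable} shows that for each $n$ the sets
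$$\Odd_1=\{C\in\Odd:C\mbox{ is $n$-linked}\}\quad\mbox{and}\quad\Odd_0=\Odd\setminus\Odd_1$$
are closed in $\U$.

\begin{lemma}\label{leray}
Let $F:\IT\times[0,1]\to\U$ and $x:\IT\times[0,1]\to\IR^3$ be maps with $x(z)\in F(z)$ for all $z$. Suppose that for $i=0,1$ the map $F$ is constant on $\IT\times\{i\}$ with value $K_i\in\Odd_i$, and that $x(\cdot,i)$ is a homeomorphism onto $K_i$. Then the map $S^2\to\U$ induced by $F$ is not null-homotopic.
\end{lemma}

\begin{proof}
Assume that this map extends to a map $\bar F:\Delta\to\U$ of a $3$-ball. Consider the compact space $E=\{(z,e)\in\Delta\times U:e\in\bar F(z)\}$ and the projection $\pi:E\to\Delta$. We use sheaf cohomology with coefficients in $\IF$.

The fibers of $\pi$ are circles. So $\pi_*\IF$ is the constant sheaf, and the stalk of $R^1\pi_*\IF$ at $z$ is $H^1(\bar F(z))$. The class $\w$ defines a section of $R^1\pi_*\IF$ whose support is the union of the disjoint closed sets $\bar F^{-1}(\Odd_0)$ and $\bar F^{-1}(\Odd_1)$. Changing it to zero on the first set, we get a section with support $\bar F^{-1}(\Odd_1)$. The Leray spectral sequence gives the exact sequence
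$$H^1(E)\to H^0(\Delta;R^1\pi_*\IF)\to H^2(\Delta)=0.$$
So this section comes from a class in $H^1(E)$. That class vanishes on the fiber $K_0$ and does not vanish on the fiber $K_1$. But the map $x$ provides a homotopy in $E$ between parametrizations of these two fibers, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{space}]
We may assume that $\V$ is the $\eta$-ball about $W$ and that the connected open set $V=O_{\eta/2}(W)$ lies in $U$. Take $n$ and $k_s$ from Lemma~\ref{stitch}. Then $K_i=k_i(\IT)\in\Odd_i$ for $i=0,1$.

Put $\ell=\frac1{10}$. Choose disjoint closed arcs in $\IT\setminus(I\cup I')$ such that each arc of length $\ell$ contains one of them, and let $a_1,\dots,a_r$ be their images under $k_s$. These images do not depend on $s$.

Choose a normal vector field along $k_s$ that depends continuously on $s$ and is independent of $s$ outside $I$. It defines thin bands $b_s:\IT\times[0,1]\to V$ with $b_s(\theta,0)=k_s(\theta)$. By Lemma~\ref{stitch}(2,3), if the bands are thin enough, then $b_0$ and $b_1$ are embeddings and each $b_s$ embeds every rectangle $[\theta,\theta+\ell]\times[0,1]$.

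Let the pair $(s,l)$ run along the broken line $(0,1)\to(0,\ell)\to(1,\ell)\to(1,1)$. For $\theta\in\IT$ and $l<1$ consider the knot
$$b_s\big(\partial([\theta,\theta+l]\times[0,1-l])\big)$$
with the marked point $b_s(\theta,0)$. As $l\to1$, these knots converge to $K_s$ uniformly in $\theta$, and we take $K_s$ as the value at $l=1$. We obtain maps $F$ and $x$ as in Lemma~\ref{leray}. So $F$ induces a map of $S^2$ that is not null-homotopic in $\U$. Its values are tame knots in $V$, and each of them contains one of the arcs $a_1,\dots,a_r$.

It remains to move this sphere into $\V$. Choose pairwise disjoint finite sets $E_1,\dots,E_r\subset W$, each $\frac\eta2$-dense in $W$, and finite sets $E_j'\subset a_j$ of the same cardinalities. Since $V$ is a connected $3$-manifold, there is a compactly supported isotopy $h_\tau$ of $V$ with $h_0=\mathrm{id}$ and $h_1(E_j')=E_j$ for all $j$. Each knot $h_1(F(z))$ lies in $V$ and contains some $E_j$, so it belongs to $\V$. The new sphere is homotopic to the old one in $\U$, so it is not null-homotopic there.

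Thus $\Sc(\IR^3)$ is not locally contractible at $W$. By \cite[Theorem 2.1]{KO}, the knot $W$ is wild.

To get a sphere of wild knots, we modify the bands before defining $F$. By Lemma~\ref{stitch}(4), if the bands are thin, an interior point of each $a_j$ has an arbitrarily small ball neighborhood meeting the union of all the bands in a single half-disc along $a_j$. By the classical feeler construction \cite{Al}, this half-disc can be re-embedded in the ball, without change near the boundary of the ball, so that its edge contains an Antoine necklace. A knot containing an Antoine necklace is wild. If the balls are small enough, the modified knots $K_i$ still belong to $\Odd_i$, by Lemma~\ref{stable}. The rest of the argument applies without change, and now all the knots of the sphere are wild.
\end{proof}

\end{document}
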